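\documentclass[12pt]{amsart}
\usepackage{amssymb,geometry}
\usepackage[hidelinks]{hyperref}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\cdim}{cdim}
\DeclareMathOperator{\trdeg}{tr.deg}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\rank}{rank}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Gc}{\mathcal{G}}
\newcommand{\Zz}{\mathbb{Z}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\Aa}{\mathbb{A}}
\newcommand{\mm}{\mathfrak{m}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\begin{abstract}
Haution bounded the $p$-adic valuation of the index of a complete variety in terms of its dimension and of the Euler characteristics of its coherent sheaves. We prove this bound by projecting the variety onto a hypersurface. The argument needs no Riemann--Roch theorem, alterations or cohomology operations, and it removes the restrictions imposed in characteristic $p$. The resulting lower bound for the canonical $p$-dimension therefore holds over any field. We also give a short proof of the birational invariance of the cobordism ideal $M(X)$.
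\end{abstract}
\title{Indices and generic projections}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}
The index $n_X$ of a complete variety $X$ over a field $k$ is the g.c.d.\ of the degrees of its closed points. It is a multiple of the integer $d_X$, the g.c.d.\ of the Euler characteristics of all coherent sheaves on $X$. This paper concerns the size of the quotient $n_X/d_X$. We write $v_p$ for the valuation attached to a prime number $p$.

\begin{theorem*}
For every complete variety $X$ over any field, and every prime $p$,
\[
v_p(n_X) \leq v_p(d_X) + \Big[\frac{\dim X}{p-1}\Big].
\]
\end{theorem*}

Haution \cite[Theorem~5.1]{Hau-upper} proved this inequality in three situations. When the characteristic of $k$ is not $p$, the proof combines the Riemann--Roch theorem for singular varieties with Gabber's alterations of degree prime to $p$. When $\dim X<p(p-1)$, homological Adams operations replace the alterations. Both arguments rest on \cite{Hau-int}. When $X$ is regular and projective, the proof uses the Grothendieck--Riemann--Roch theorem and estimates on the denominators of the Todd class and of the Chern character. Related statements appear in \cite[Proposition~1.2]{ELW} and \cite[\S4]{Kol-ELW}, again as consequences of Riemann--Roch. Koll\'ar asks in the latter reference whether the bound always holds. We know of no earlier proof in the remaining case. It may be accessible through the recent work on motivic Steenrod operations in characteristic $p$ \cite{Pri,AE,BH}, which we do not use.

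We give one elementary argument for all cases. Suppose first that $k$ is perfect, and map $X$ birationally onto a hypersurface $Y$ by a generic projection. The degree of $Y$ is a multiple of $n_X$, and $\chi(Y,\Oc_Y)$ is an explicit polynomial in this degree. The difference $\chi(X,\Oc_X)-\chi(Y,\Oc_Y)$ is accounted for by smaller subvarieties of $Y$. If such a subvariety is covered with degree $r$ by a subvariety of $X$, then it has a birational model whose index, multiplied by $r$, is divisible by $n_X$. On the other hand its codimension is at least $r-1$. The inequality $v_p(r)\leq (r-1)/(p-1)$ says that the drop in dimension compensates for the factor $r$, and one concludes by induction. To include imperfect fields, we spread $X$ out over the prime field, and apply the same reasoning to a coefficient of the Hilbert polynomial.

The idea of controlling degrees on a hypersurface through the multiple points of a generic projection comes from Koll\'ar's counterexamples to the integral Hodge conjecture \cite{Trento} (see \cite[\S2]{SV}). Our codimension estimate is a variant of a bound of Mather \cite{Mat} for smooth complex varieties. As in \cite{BE}, it is obtained by deforming the projection to first order. We prove it in full, since we need it for singular varieties in any characteristic. The other ingredients are standard: Hilbert polynomials, degrees of cycles, Chow's lemma, and the existence of Hilbert schemes of points.\\

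A second theorem of \cite{Hau-upper}, stated in its introduction, is that the birational invariance of the ideal $M(X)$ of Levine and Morel requires only resolution of singularities, and not weak factorisation. We derive it directly from the localisation sequence, avoiding the moving lemma and the product in $\Omega(X)$.

Notation and a d\'evissage lemma are collected in \S\ref{sect:degrees}. The codimension estimate is proved in \S\ref{sect:projections}, and the theorem above in \S\ref{sect:main}. Canonical dimension and cobordism are treated in \S\ref{sect:birational}.

\section{Degrees and Euler characteristics}
\label{sect:degrees}
Varieties are integral, separated and of finite type over a field. We fix a prime $p$, and set $v_p(0)=\infty$. By Legendre's formula, any integer $r\geq 1$ satisfies
\begin{equation}
\label{eq:legendre}
v_p(r)\leq v_p(r!)\leq \frac{r-1}{p-1}.
\end{equation}

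Let $b\geq 0$ be an integer, and $L$ a line bundle on a projective variety $V$. For a $b$-dimensional cycle $\alpha$ and a coherent sheaf $\Gc$ on $V$, we put
\[
\deg_L\alpha=\deg\big(c_1(L)^b\cap\alpha\big), \qquad
\chi_L(\Gc)=\sum_{j=0}^b(-1)^j\binom{b}{j}\chi(V,\Gc\otimes L^{-j}).
\]
For $b=0$ these are the usual degree and Euler characteristic. The map $\chi_L$ is defined on the Grothendieck group $K_0'(V)$ of coherent sheaves. For a morphism $h\colon V'\to V$ of projective varieties, the projection formulas give
\[
\deg_L\circ\, h_*=\deg_{h^*L}, \qquad \chi_L\circ h_*=\chi_{h^*L}.
\]
We will therefore use the same letter for a line bundle and its pull-backs.

The function $t\mapsto\chi(V,\Gc\otimes L^t)$ is a polynomial with rational coefficients, of degree at most $\dim V$ \cite[Chapter~I, \S1]{Kle}, and $\chi_L(\Gc)$ is its $b$-th backward difference at $t=0$. Thus $\chi_L=0$ when $\dim V<b$. When $V=\Pp^b$ and $L=\Oc(1)$, we have $\chi_L(\Gc)=\rank\Gc$.

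The next lemma is well known (compare \cite[Proposition~4]{Kol-ELW}).

\begin{lemma}
\label{lemm:devissage}
Let $X$ be a complete variety. For each closed subvariety $T\subset X$ of dimension $\leq n$, choose a complete variety $T'$ and a generically finite morphism $T'\to T$ of degree prime to $p$. Let $\Gc$ be a coherent sheaf on $X$ whose support has dimension $\leq n$. Then $[\Gc]\in K_0'(X)\otimes\Zz_{(p)}$ is a $\Zz_{(p)}$-linear combination of the push-forwards of the classes $[\Oc_{T'}]$.
\end{lemma}
\begin{proof}
Work modulo the classes of sheaves supported in dimension $<n$. Then $[\Gc]$ is the sum of the classes $[\Oc_T]$ with $\dim T=n$, each multiplied by the length of $\Gc$ at the generic point of $T$. Likewise, the push-forward of $[\Oc_{T'}]$ is $\deg(T'/T)\cdot[\Oc_T]$. The statement follows by induction on $n$.
\end{proof}

\section{Generic projections}
\label{sect:projections}
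Let $V$ be a projective variety of dimension $m$ over a perfect field $k$. Consider a line bundle $L=L_0\otimes A^{m+1}$ on $V$, where $L_0$ is generated by its global sections and $A$ is very ample. Choose a $k$-basis $t_1,\dots,t_N$ of $H^0(V,L)$, and a family $u=(u_{ij})$ of $(m+2)N$ indeterminates, and put
\[
s_i=\sum_{j=1}^N u_{ij}t_j \qquad (i=0,\dots,m+1).
\]
Let $K$ be an algebraic extension of $k(u)$. The common zero locus of the $s_i$ in $V\times\Aa^{(m+2)N}$ is a subbundle of codimension $m+2$, so it does not dominate $\Aa^{(m+2)N}$. We thus obtain a morphism
\[
f=(s_0:\dots:s_{m+1})\colon V_K\to\Pp^{m+1}_K,
\]
which is finite because $f^*\Oc(1)=L$ is ample.

\begin{lemma}
\label{lemm:projection}
Let $Z\subset V_K$ be a closed subvariety, and $r$ the degree of $Z\to f(Z)$. Then
\[
r\leq m+1-\dim Z.
\]
In particular $f$ is birational onto its image.
\end{lemma}
\begin{proof}
Replacing $Z$ with its image in $V_{k(u)}$ preserves the dimension and does not decrease $r$, so we may assume that $K=k(u)$. Let $E\subset F$ be the function fields of $f(Z)$ and $Z$. By symmetry, we may assume that $s_0$ does not vanish identically on $Z$. Then $E=k(u,y_1,\dots,y_{m+1})$, where $y_i$ is the restriction of $s_i/s_0$ to $Z$.

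Let $W\subset V$ be the closed subvariety dominated by $Z$. As $k$ is perfect, $W$ has a non-empty smooth affine open subscheme $\Spec B$. After shrinking it, we trivialise $L_0$ and $A$ over it by means of sections defined on $V$. The global sections of $A$ and of $L$ then give elements of $B\subset F$. Let $P\subset F$ be the $E$-subspace spanned by the $t_j$. We claim that
\begin{equation}
\label{eq:P}
\dim_E P\leq m+1-\dim Z.
\end{equation}

The multiplication map $B\otimes_kE\to F$ is surjective, since its image is finite over $E$, hence is a field, and contains $B$ and $K$. Let $\mm$ be its kernel. The ring $B\otimes_kE$ is regular of dimension $\leq m$, so that $\dim_F\mm/\mm^2\leq m$. Therefore the $m+1$ elements
\[
g_i=\sum_{j=1}^N t_j\otimes(u_{ij}-y_iu_{0j})\in\mm \qquad (i=1,\dots,m+1)
\]
satisfy a relation $\sum_i\lambda_ig_i=0$ in $\mm/\mm^2$, with $\lambda_i\in F$ not all zero. Consider the $E$-linear map
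\[
\Phi\colon E^{(m+1)N}\to F, \qquad (e_{ij})\mapsto\sum_{i=1}^{m+1}\sum_{j=1}^N\lambda_it_je_{ij}.
\]
Its image contains each $\lambda_iP$, hence $\dim_EP\leq\rank\Phi$.

Let $k'\subset E$ be the subfield generated over $k$ by the $N+m+1$ elements $u_{0j}$ and $y_i$, and let $D\in\Der_{k'}(E,E)$. The map $B\otimes_kE\to F$ given by $x\otimes e\mapsto xD(e)$ is a derivation, hence induces an $F$-linear form on $\mm/\mm^2$. This form sends $g_i$ to $\sum_jt_jD(u_{ij})$. Applying it to the relation above, we see that the vector $(D(u_{ij}))_{i,j\geq1}$ lies in $\ker\Phi$. This vector determines $D$, because the $u_{ij}$ with $i\geq 1$ generate $E$ over $k'$. Consequently
\[
\dim_E\ker\Phi\geq\dim_E\Der_{k'}(E,E)\geq\trdeg(E/k')\geq(m+2)N+\dim Z-(N+m+1).
\]
Thus $\rank\Phi\leq m+1-\dim Z$, which proves \eqref{eq:P}.

It remains to see that $P=F$. Let $Q\subset F$ be the $E$-subspace spanned by the global sections of $A$. It contains $1$. Since $A$ is very ample and $F/E$ is finite, it generates $F$ as an $E$-algebra. The chain $E\subset Q\subset Q^2\subset\cdots$ therefore increases strictly until it reaches $F$. But $Q^{m+1}\subset P$ has dimension at most $m+1$ by \eqref{eq:P}. Hence $Q^{m+1}=F$, and $P=F$.
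\end{proof}

\section{Comparison of $n_X$ and $d_X$}
\label{sect:main}
The induction takes place in the following statement. For $b=0$, it compares the index of $V$ with $\chi(V,\Oc_V)$.

\begin{proposition}
\label{prop:perfect}
Let $L$ be a line bundle on a projective variety $V$ over a perfect field $k$. Let $a$ and $b\geq0$ be integers such that $v_p(\deg_L\alpha)\geq a$ for every $b$-dimensional cycle $\alpha$ on $V$. Then
\[
v_p(\chi_L(\Oc_V))\geq a-\frac{\dim V-b}{p-1}.
\]
\end{proposition}
\begin{proof}
We fix $b$ and use induction on $m=\dim V$, for all $k$ and $a$ at once. When $m<b$ we have $\chi_L=0$, so assume that $n=m-b\geq0$.

Let $A$ be a very ample line bundle, and replace $L$ with $L\otimes A^q$. The numbers $\deg_L\alpha$ change by multiples of $q$, and $\chi_L(\Oc_V)$ changes by a rational polynomial in $q$ without constant term. If $q$ is a large power of $p$, this affects neither the hypothesis nor the conclusion. We may thus assume that $L$ is as in \S\ref{sect:projections}.

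Take for $K$ the perfect closure of $k(u)$. Since $k$ is perfect, $K$ is an increasing union of purely transcendental extensions of $k$. Hence $V_K$ is a variety, and $\CH_b(V)\to\CH_b(V_K)$ is surjective \cite[Propositions~1.8 and~1.9]{Ful}. The hypothesis therefore holds for $V_K$, and we may replace $k$ with $K$. We now have a finite birational morphism $f\colon V\to Y$ onto a hypersurface $Y\subset\Pp^{m+1}$, which satisfies the conclusion of Lemma~\ref{lemm:projection}. Writing also $L$ for $\Oc_Y(1)$, we have
\[
\chi_L(\Oc_V)=\chi_L(\Oc_Y)+\chi_L(f_*\Oc_V/\Oc_Y).
\]
We show that each of the two terms has valuation at least $a-n/(p-1)$.

The degree of $Y$ is $\delta=\deg_L(c_1(L)^n\cap[V])$, so that $v_p(\delta)\geq a$. The Hilbert polynomial of $Y$ is $\binom{t+m+1}{m+1}-\binom{t-\delta+m+1}{m+1}$. Taking its $b$-th backward difference at $0$, we find
\[
\chi_L(\Oc_Y)=1-\frac{(1-\delta)(2-\delta)\cdots(n+1-\delta)}{(n+1)!}\in\frac{\delta}{(n+1)!}\,\Zz.
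\]
In view of \eqref{eq:legendre}, this settles the first term.

The sheaf $f_*\Oc_V/\Oc_Y$ is supported in dimension $<m$. By Lemma~\ref{lemm:devissage}, it is enough to find, for each closed subvariety $T\subsetneq Y$, a projective birational morphism $T'\to T$ such that $v_p(\chi_L(\Oc_{T'}))\geq a-n/(p-1)$. Choose a closed subvariety $Z\subset V$ with $f(Z)=T$, and let $r$ be the degree of $Z\to T$. The generic fiber of $Z\to T$ defines a $k(T)$-point of the relative Hilbert scheme $\Hilb^r(Z/T)$, which is projective over $T$ \cite{Gro}. Let $T'$ be the closure of this point. Then $T'\to T$ is birational, and the universal family $Z'\subset Z\times_TT'$ is finite and flat of degree $r$ over $T'$.

Let $\alpha$ be a $b$-dimensional cycle on $T'$. Pulling it back to $Z'$ and pushing the result forward to $V$, we obtain a cycle $\beta$ with $\deg_L\beta=r\deg_L\alpha$. Thus $v_p(\deg_L\alpha)\geq a-v_p(r)$. Using successively the induction hypothesis, \eqref{eq:legendre} and Lemma~\ref{lemm:projection}, we get
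\[
v_p(\chi_L(\Oc_{T'}))\geq a-v_p(r)-\frac{\dim Z-b}{p-1}\geq a-\frac{r-1+\dim Z-b}{p-1}\geq a-\frac{n}{p-1}.\qedhere
\]
\end{proof}

\begin{theorem}
\label{th:main}
Let $X$ be a complete variety over an arbitrary field $k$, and $\Gc$ a coherent sheaf on $X$ whose support has dimension $\leq n$. Then
\[
v_p(n_X)\leq v_p(\chi(X,\Gc))+\Big[\frac{n}{p-1}\Big].
\]
In particular $v_p(n_X)\leq v_p(d_X)+[\dim X/(p-1)]$.
\end{theorem}
\begin{proof}
Valuations being integers, we may drop the integer part. By Chow's lemma, each closed subvariety $T\subset X$ receives a birational morphism from a projective variety $T'$, and $n_X$ divides $n_{T'}$. By Lemma~\ref{lemm:devissage}, we may therefore assume that $X$ is projective, $\Gc=\Oc_X$ and $n=\dim X$.

The variety $X$ descends to a projective variety over a finitely generated subfield of $k$. This variety has the same dimension and Euler characteristic as $X$, and its index is a multiple of $n_X$. So we may assume that $k$ is a finite extension of $k_0(\Pp^b)$ for some $b$, where $k_0$ is the prime field. Viewing $X$ as a variety over $k_0(\Pp^b)$ multiplies both $n_X$ and $\chi(X,\Oc_X)$ by the degree of this extension. Thus we may assume that $k=k_0(\Pp^b)$.

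Embed $X$ in some $\Pp^e_k$, and let $V$ be its closure in $\Pp^e\times_{k_0}\Pp^b$. This is a projective variety of dimension $n+b$ over the perfect field $k_0$, and $X$ is the generic fiber of the projection $g\colon V\to\Pp^b$. Put $L=g^*\Oc(1)$, and let $C\subset V$ be a closed subvariety of dimension $b$. If $C$ does not dominate $\Pp^b$, then $\deg_L[C]=0$. Otherwise the generic point of $C$ is a closed point of $X$, of degree $\deg_L[C]$. Hence Proposition~\ref{prop:perfect} applies with $a=v_p(n_X)$. This proves the theorem, because
\[
\chi_L(\Oc_V)=\sum_i(-1)^i\chi_{\Oc(1)}(R^ig_*\Oc_V)=\sum_i(-1)^i\rank R^ig_*\Oc_V=\chi(X,\Oc_X).\qedhere
\]
\end{proof}

\begin{remark}
Theorem~\ref{th:main} yields the divisibility that Koll\'ar asks for in \cite[\S4]{Kol-ELW}. It is also the numerical consequence of the integrality conjecture for the homological Chern character formulated in \cite{Hau-int}. That conjecture concerns classes in Chow groups, and we do not prove it.
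\end{remark}

\section{Birational invariants}
\label{sect:birational}
We now turn to canonical dimension and cobordism. Following Koll\'ar's treatment of Euler characteristics in \cite[\S\S1--2]{Kol-ELW}, we transport subvarieties along a correspondence one at a time. The tool is a standard form of Nishimura's lemma \cite{Nis}.

\begin{lemma}
\label{lemm:nishimura}
Let $X$ be a regular variety, $Y$ a complete variety, and $T\subset X$ a closed subvariety. Assume that $Y_{k(X)}$ has a closed point of degree prime to $p$ (resp.\ of degree $1$). Then some closed subvariety $T'\subset T\times_kY$ is generically finite over $T$ of degree prime to $p$ (resp.\ of degree $1$).
\end{lemma}
\begin{proof}
Let $R$ be a discrete valuation ring containing $k$. The closure in $Y_R$ of a closed point of the generic fiber is finite and flat over $R$. So if the generic fiber of $Y_R$ carries an effective zero-cycle of degree $e$, then so does the closed fiber. A regular system of parameters of $\Oc_{X,T}$ provides a chain of such rings leading from $k(X)$ to $k(T)$, the residue field of each being the fraction field of the next. Hence $Y_{k(T)}$ has a closed point of degree prime to $p$ (resp.\ of degree $1$). We take for $T'$ its closure.
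\end{proof}

For a complete regular variety $X$, the canonical $p$-dimension $\cdim_p(X)$ is the minimum of $\dim Y$ over the closed subvarieties $Y\subset X$ such that $Y_{k(X)}$ has a closed point of degree prime to $p$ \cite[Corollary~4.12]{KM}. The deduction of \cite[Proposition~5.4]{Hau-upper} now gives the same bound in all characteristics.

\begin{corollary}
Every complete regular variety $X$ satisfies
\[
\cdim_p(X)\geq(p-1)\big(v_p(n_X)-v_p(d_X)\big).
\]
\end{corollary}
\begin{proof}
Let $Y\subset X$ realise the minimum. The varieties $T'$ of Lemma~\ref{lemm:nishimura} map to $Y$, so that $d_Y$ divides each $\chi(T',\Oc_{T'})$. Lemma~\ref{lemm:devissage} then gives $v_p(d_Y)\leq v_p(d_X)$. As $n_X$ divides $n_Y$, the statement follows from Theorem~\ref{th:main} for $Y$.
\end{proof}

Assume finally that $k$ admits resolution of singularities in the sense of \cite[Appendix~A]{LM}, and let $\Omega$ denote algebraic cobordism, graded by dimension. Projective push-forwards commute with restriction to open subschemes. We use two further facts about a quasi-projective $k$-scheme $T$. First, $\Omega_i(T)$ is generated by the classes of projective morphisms $W\to T$, with $W$ a smooth variety of dimension $i$ \cite[Lemma~2.5.11]{LM}. Second, for a closed subscheme $S\subset T$, the sequence
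\begin{equation}
\label{eq:loc}
\Omega(S)\to\Omega(T)\to\Omega(T\smallsetminus S)\to0
\end{equation}
is exact \cite[Theorem~3.2.7]{LM}.

For $T$ projective, let $\Omega_T(k)$ be the image of $\Omega(T)\to\Omega(k)$. It is the graded subgroup generated by the classes of the smooth projective varieties which map to $T$. The ideal $M(T)\subset\Omega(k)$ is generated by its components of degrees $<\dim T$.

\begin{theorem}
Assume that $k$ admits resolution of singularities, and let $X$ and $Y$ be smooth projective varieties. If there is a rational map $X\dashrightarrow Y$, then $\Omega_X(k)\subset\Omega_Y(k)$. If $X$ and $Y$ are birational, then $M(X)=M(Y)$.
\end{theorem}
\begin{proof}
We show that $\Omega_T(k)\subset\Omega_Y(k)$ for every closed subvariety $T\subset X$, by induction on $\dim T$. This is the usual argument for envelopes (compare \cite{GK}). Lemma~\ref{lemm:nishimura} provides a closed subvariety $T'\subset T\times_kY$ such that $T'\to T$ is an isomorphism over the complement of a closed subset $S\subsetneq T$. By \eqref{eq:loc} for $T'$, the map $\Omega(T')\to\Omega(T\smallsetminus S)$ is surjective. By \eqref{eq:loc} for $T$, it follows that
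\[
\Omega_T(k)=\Omega_{T'}(k)+\Omega_S(k).
\]
The first summand lies in $\Omega_Y(k)$ because $T'$ maps to $Y$. The second does by induction, because a morphism from a variety to $S$ factors through an irreducible component of $S$.

When $X$ and $Y$ are birational, we obtain $\Omega_X(k)=\Omega_Y(k)$. Since $\dim X=\dim Y$, this gives $M(X)=M(Y)$.
\end{proof}

\end{document}
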